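\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Hs}{\mathbb H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks[3]

\begin{document}

\title{Sharp Rellich Type Theorems for Unbounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast an inhomogeneity has to decay, or how far from a half-space it has to be supported, for Rellich's uniqueness theorem to hold in that half-space. In both cases the sharp condition is the divergence of a logarithmic integral. It replaces the exponential decay and the conical supports required so far.

In particular, let $\psi$ be concave and increasing, with $\psi(r)\gg r^\alpha$ for some $\alpha>2/3$. Then the Helmholtz equation has a non-zero $L^2$-solution in $\{x_n<\psi(|x'|)\}$ if and only if $\int^\infty\psi(r)r^{-2}\dd r<\infty$. This fails for $\alpha=2/3$. For planar domains which widen on one side only, the Rellich theorem is governed by $\int^\infty\psi(r)^2r^{-3}\dd r$ instead.
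\end{abstract}

\section{Introduction}

\subsection{Scattering theory}

Fix an energy $\lambda\in\R_+$ and a short-range potential $V$ in $\R^n$, $n\geq2$. An incident wave $w$ and the corresponding total wave $v$ satisfy
\[(-\Delta-\lambda)w=0\quad\text{and}\quad(-\Delta+V-\lambda)v=0.\]
Both lie in the Agmon--H\"ormander space $B^*$ of functions $u$ for which $R^{-1}\int_{B(0,R)}|u|^2$ is bounded for $R\geq1$. The far-field pattern vanishes when $u=v-w$ lies in the subspace $\mathring B^*$ where these averages tend to zero. To study such non-scattering waves, one needs to know where a solution $u\in\mathring B^*$ of
\begin{equation}\label{helmholtz}
(-\Delta-\lambda)u=f
\end{equation}
must vanish. In the scattering problem, $f=-Vv$.

\subsection{Rellich type theorems}

For compactly supported $f$, the classical theorem of Rellich \cite{Rellich} and Vekua \cite{Vekua} says that $u$ has compact support. For the half-space $\Hs=\R^{n-1}\times\R_-$, Vesalainen \cite[Theorems 3--5]{Ves} proved the following.

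\begin{theorem}\label{old-decay}
Let $u$ solve \eqref{helmholtz} and belong to $\mathring B^*$ together with its derivatives of order at most two. Suppose that $f$ vanishes in $\Hs$, and that $e^{\gamma|x|}f\in L^2$ or $\langle x\rangle^2e^{\gamma|x'|}f\in L^1$ for some $\gamma\in\R_+$. Then $u$ vanishes in $\Hs$.
\end{theorem}

Instead of asking for decay, one can enlarge the set where $f$ vanishes. Results involving cones go back to Littman \cite{Littman}, H\"ormander \cite{H73}, and Murata and Shibata \cite{MS}. The following one is due to Bonnet-Ben Dhia, Fliss, Hazard and Tonnoir \cite{BFHT}.

\begin{theorem}\label{old-cone}
Let $c\in\R_+$. The equation $(-\Delta-\lambda)v=0$ has no non-zero square-integrable solution in the cone $\{x_n<c|x'|\}$.
\end{theorem}

They also observed that this is false for $c=0$, because of evanescent waves. Recent work treats junctions of stratified media \cite{ABFH} and half-spaces with an impedance boundary condition \cite{Watanabe}. We know of no earlier criterion for subexponentially decaying $f$, or for the domains between a half-space and the cones containing it.

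\subsection{What is proved here, and why}

The proofs in \cite{Ves} and \cite{BFHT} mostly rest on the analyticity of a Fourier transform. This transform vanishes for the propagating frequencies $|\xi'|<\sqrt\lambda$, and so it vanishes for the evanescent ones too. We keep this scheme, but in our setting there is no analyticity, and we find the exact point at which the conclusion fails.

For decay, the natural replacement is quasi-analyticity in the sense of Levinson \cite{Levinson} and Beurling \cite{Beurling}. Lemma \ref{beurling} below adapts their uniqueness theorems, for which see \cite[Chapter VII]{Koosis}. Conditions along a basis of directions appear in de Jeu \cite{deJeu}.

The geometric problem is harder. A source at height $x_n$ is damped by the factor $\exp(-x_n\sqrt{|\xi'|^2-\lambda})$. This gives no gain on the sphere $|\xi'|=\sqrt\lambda$, which is just where the vanishing has to cross over. The main new step, Lemma \ref{half-discs}, turns weak polynomial smallness on many scales into very strong smallness near this sphere. Counterexamples show that all three integral conditions obtained are sharp.

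\subsection{On notation}

We write $x=(x',x_n)$, $\langle x\rangle=\sqrt{1+|x|^2}$, $k=\sqrt\lambda$ and $L^2_s=\langle x\rangle^{-s}L^2$. The $L^2$-norm is $\|\cdot\|$. The relation $A\ll B$ means $|A|\leq CB$. Constants may depend on the fixed data, but not on running variables and indices. A function is rapidly decreasing if it is $\ll_L\langle x\rangle^{-L}$ for every $L$.

Fourier transforms have the kernel $e^{-ix\cdot\xi}$, and $F'$ is the transform in $x'$. Square roots are principal. Complex variables are usually written as $t+ia$, and $t_*=\min(t,1)$.

\section{The results}

\subsection{Rellich type theorems for unbounded domains}

The first three theorems share the following hypothesis, which is the natural one for short-range scattering.
\begin{itemize}
\item[(H)] $u\in\mathring B^*$ solves \eqref{helmholtz}, where $f\in L^2_s(\R^n)$ for some $s>1/2$, and $f$ vanishes in $\Hs$.
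\end{itemize}
The condition on decay needs no regularity, and is imposed only in $n-1$ directions.

\begin{theorem}\label{decay}
Assume {\rm(H)}. Suppose that there are linearly independent unit vectors $\vartheta_1,\dots,\vartheta_{n-1}\in\R^{n-1}$ with
\[\int_1^\infty\log\|f\|_{L^2(\{x'\cdot\vartheta_j>r\})}\,\frac{\mathrm dr}{r^2}=-\infty\]
for each $j$. Then $u$ vanishes in $\Hs$.
\end{theorem}

For instance, $f\ll\exp(-|x|/\log(e+|x|))$ is enough. Theorem \ref{decay} contains Theorem \ref{old-decay}. In the $L^1$ case, first convolve $u$ and $f$ with a test function supported in the upper half-space.

We call $\psi\colon[0,\infty[\to[0,\infty[$ a \emph{profile of order $\alpha$} if $\psi$ is nondecreasing, $\psi(r)/r$ is nonincreasing, and $\psi(r)\gg r^\alpha$ for $r\geq1$. The two monotonicity conditions hold for every concave increasing $\psi$. We put
\[\Omega_\psi=\{x\in\R^n\mid x_n<\psi(|x'|)\}.\]
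The following is the main result.

\begin{theorem}\label{main}
Assume {\rm(H)}. Let $\psi$ be a profile of order $\alpha>2/3$ with
\begin{equation}\label{log}
\int_1^\infty\frac{\psi(r)}{r^2}\dd r=\infty.
\end{equation}
If $e^{\psi(|x'|)-x_n}f\in L^2(\R^n)$, and in particular if $f$ vanishes in $\Omega_\psi$, then $u$ vanishes in $\Hs$.
\end{theorem}

In the plane, Theorem \ref{decay} needs decay on one side only. The analogous geometric question has a different answer. For $n=2$, put $\Omega_\psi^+=\Hs\cup\{x_1>0,\ x_2<\psi(x_1)\}$.

\begin{theorem}\label{one-sided}
Assume {\rm(H)} with $n=2$. Let $\psi$ be a profile of order $\alpha>3/4$ with
\begin{equation}\label{log2}
\int_1^\infty\frac{\psi(r)^2}{r^3}\dd r=\infty.
\end{equation}
If $f$ vanishes in $\Omega_\psi^+$, then so does $u$.
\end{theorem}

\subsection{Sharpness}

In the next statement we normalize $\lambda=1$. Other energies are reached by a dilation.

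\begin{theorem}\label{sharp}
In each of the following cases, \eqref{helmholtz} has a solution $u\in\mathring B^*$ which does not vanish identically in $\Hs$.
\begin{itemize}
\item[\rm I.] For any nondecreasing $\psi\geq0$ violating \eqref{log}: $u$ is a Schwartz function, $f$ vanishes in $\Omega_\psi$, and $e^{\psi(|x|)}f$ is rapidly decreasing.
\item[\rm II.] For some concave profile $\psi$ of order $2/3$ satisfying \eqref{log}: $u$ is a Schwartz function and $f$ vanishes in $\Omega_\psi$.
\item[\rm III.] For $\psi(r)=r/\log(e+r)$: $f\in L^2_{1/2}$ and $f$ vanishes in $\Omega_\psi$.
\item[\rm IV.] For $n=2$ and any profile $\psi$ of order $>3/4$ violating \eqref{log2}: $u$ is a Schwartz function and $f$ vanishes in $\Omega_\psi^+$.
\end{itemize}
\end{theorem}

Thus the integral conditions in Theorems \ref{decay}--\ref{one-sided} cannot be weakened. In Theorem \ref{main}, neither $\alpha>2/3$ nor $s>1/2$ can be extended to its endpoint. We do not know whether $3/4$ is the best exponent in Theorem \ref{one-sided}, and we give no complete criterion for profiles of order $\leq2/3$.

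\subsection{Applications}

\begin{corollary}\label{L2}
Let $\psi$ be a profile of order $\alpha>2/3$. The equation $(-\Delta-\lambda)v=0$ has a non-zero solution in $L^2(\Omega_\psi)$ if and only if $\int_1^\infty\psi(r)r^{-2}\dd r<\infty$.
\end{corollary}

No boundary condition is imposed. The case $\psi(r)=cr$ is Theorem \ref{old-cone}. For $\psi(r)=r/\log^p(e^p+r)$ with $p>0$, solutions exist exactly when $p>1$. For the same profiles, the threshold in Theorem \ref{one-sided} is $p=1/2$.

\begin{corollary}\label{scattering}
Let $V\ll\langle x\rangle^{-1-\eps}$ for some $\eps\in\R_+$, and let $V$ vanish in $\Omega_\psi$, with $\psi$ as in Theorem \ref{main}. If $w,v\in B^*$ are an incident and a total wave with $v-w\in\mathring B^*$, then $v=w$ in $\Omega_\psi$.
\end{corollary}

This is the step for which the support of $V$ is assumed to be exponentially thin in the discreteness theorem \cite[Theorem 6]{Ves}.

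\section{Reduction to the plane}

\subsection{Three classical results}

The first result is from Section 14.3 of \cite{H2}; see in particular Theorem 14.3.6.

\begin{theorem}\label{AH}
If $u\in\mathring B^*$ solves \eqref{helmholtz} with $f\in L^2_s$, $s>1/2$, then the trace of $\widehat f$ on the sphere $|\xi|=k$ vanishes, and $u=\lim_{\eps\to0+}(-\Delta-\lambda-i\eps)^{-1}f$ as distributions.
\end{theorem}

The next two can be found in Chapters III and IV of \cite{Koosis}. The second is due to Paley and Wiener, and to Ingham \cite{Ingham}. It extends from one to several variables by taking tensor products.

\begin{theorem}\label{hardy}
Let $g\in L^1(\R_+)$ and $\phi(\sigma)=\int_0^\infty g(t)e^{i\sigma t}\dd t$. If $\int_1^\infty\log|\phi(\sigma)|\,\sigma^{-2}\dd\sigma=-\infty$, then $g=0$ a.e.
\end{theorem}

\begin{theorem}\label{ingham}
Let $\omega\geq0$ be nondecreasing with $\int_1^\infty\omega(r)r^{-2}\dd r<\infty$. Then every ball supports a smooth $g\not\equiv0$ with $|\widehat g(x)|\leq e^{-\omega(|x|)}$.
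\end{theorem}

\subsection{The evanescent part of the solution}

Assume (H). Taking real and imaginary parts preserves all our hypotheses, so we suppose that $u$ and $f$ are real. For almost every $\xi'$ we have $F'f(\xi',\cdot)\in L^2_s(\R)\subseteq L^1(\R)$. Hence we can define
\[\mathcal Lf(\xi',z)=\int_0^\infty e^{-zy}F'f(\xi',y)\dd y\qquad(\Re z\geq0).\]
This is bounded by $A(\xi')=\|F'f(\xi',\cdot)\|_{L^1}$, and $\|A\|\ll\|f\|_{L^2_s}$. The trace of $\widehat f$ is defined by continuity from test functions, so Theorem \ref{AH} gives
\begin{equation}\label{trace}
\mathcal Lf\bigl(\xi',\pm i\sqrt{\lambda-|\xi'|^2}\bigr)=0\quad\text{for a.e. }|\xi'|<k.
\end{equation}
Put $\Phi(\xi')=\mathcal Lf(\xi',\sqrt{|\xi'|^2-\lambda})$ for $|\xi'|>k$, and $\Phi(\xi')=0$ otherwise. Since $f$ is real, $\Phi(-\xi')=\overline{\Phi(\xi')}$.

\begin{lemma}\label{evanescent}
If $\Phi=0$ a.e., then $u$ vanishes in $\Hs$.
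\end{lemma}

\paragraph{Proof.}
Let $u_\eps=(-\Delta-\lambda-i\eps)^{-1}f$ and $\mu_\eps=\sqrt{|\xi'|^2-\lambda-i\eps}$. For $y<0$,
\[F'u_\eps(\xi',y)=\frac{e^{\mu_\eps y}}{2\mu_\eps}\,\mathcal Lf(\xi',\mu_\eps).\]
This tends to zero a.e.\ as $\eps\to0+$, by \eqref{trace} and the assumption. It is dominated by $A(\xi')\bigl||\xi'|^2-\lambda\bigr|^{-1/2}$.

For $q<2$ close to $2$, H\"older's inequality gives $\int\|f(\cdot,y)\|_{L^q}\dd y<\infty$. Thus $A\in L^2\cap L^{q'}$, where $1/q+1/q'=1$, by the inequalities of Hausdorff--Young and Minkowski. As $\bigl||\xi'|^2-\lambda\bigr|^{-1/2}\in L^q_{\rm loc}$, the majorant is integrable against Schwartz functions. Dominated convergence shows that $u_\eps\to0$ as distributions in $\Hs$. \qed

\subsection{Slices}

Write $\xi'=(\xi_1,\xi'')$ and take the Fourier transform of $f$ in $x_2,\dots,x_{n-1}$. For almost every $\xi''$ this gives a \emph{slice} $h\in L^2_s(\R^2)$, whose variables $x_1,x_n$ we rename $x,y$. It vanishes for $y<0$, and $\mathcal Lh(\xi_1,z)=\mathcal Lf(\xi',z)$ for a.e.\ $\xi_1$ and all $z$. If $n=2$, then $h=f$ and $|\xi''|=0$. We shall use the norm
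\[N(h)=\int_{\R}\|h(x,\cdot)\|\dd x\ll_\sigma\|\langle x\rangle^\sigma h\|\qquad(\sigma>1/2).\]

For $\kappa\in\R_+$, put $\rho(z)=\sqrt{\kappa^2+z^2}$ in the half-strip
\[\Sigma=\{z=t+ia\mid t\geq0,\ |a|\leq\kappa/2\}.\]
There $\max(t,\kappa/2)\leq\Re\rho\ll1+t$ and $\Im\rho=ta/\Re\rho$. So $\Im\rho$ has the sign of $a$, and for some constants $C_0,C_1\in\R_+$,
\begin{equation}\label{rho}
C_0\,t_*|a|\leq|\Im\rho|\leq C_1t_*|a|,\qquad|\Im\rho|\leq|a|.
\end{equation}
Define
\[G_h(z)=\int_{\R}e^{-ix\rho(z)}\int_0^\infty e^{-yz}h(x,y)\dd y\dd x.\]
The Plancherel theorem and the Cauchy--Schwarz inequality in $y$ give
\begin{gather}
\int_{-\kappa/2}^{\kappa/2}|G_h(ia)|\dd a\ll N(h),\label{axis}\\
|G_h(z)|\leq t^{-1/2}N\bigl(e^{x\Im\rho(z)-yt/2}h\bigr).\label{point}
\end{gather}
If $x$ is bounded on the support of $h\in L^2_s$, then $h\in L^1$. In that case $G_h$ is bounded and continuous in $\Sigma$, and analytic in the interior.

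On the real and imaginary axes in $\Sigma$ we have $G_h(z)=\mathcal Lh(\rho(z),z)$ a.e. Indeed, this holds for compactly supported $h$, and both sides depend continuously on $h\in L^2_s$, locally in measure. Hence, for almost every slice with $|\xi''|<k$, and with $\kappa=\sqrt{\lambda-|\xi''|^2}$,
\begin{equation}\label{slice}
G_h(ia)=0\ \text{ for a.e. }|a|\leq\kappa/2,\qquad G_h(t)=\Phi(\rho(t),\xi'')\ \text{ for a.e. }t>0.
\end{equation}

\section{Proof of Theorem \ref{decay}}

Call a nonincreasing function $\tau\geq0$ \emph{small} if $\int_1^\infty\log\tau(r)\,r^{-2}\dd r=-\infty$. If $\tau$ is small and $b\in\R_+$, then $\tau(r)+e^{-br}$ is small. This is clear if $\tau(r)\geq e^{-br}$ for all large $r$. Otherwise there are arbitrarily large $r_0$ with $\tau(r_0)<e^{-br_0}$, and each interval $[r_0,2r_0]$ contributes at most $-b/2+o(1)$ to the integral.

\begin{lemma}\label{beurling}
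Let $\tau$ be small, $b\in\R_+$, and $G$ a function on $\R_+$. Suppose that for each $r\geq1$ there is a bounded continuous function $G_r$ in $\{t\geq0,\ 0\leq a\leq b\}$, analytic in the interior, with
\begin{gather*}
G(t)-G_r(t)\ll(1+t^{-1/2})\tau(r),\qquad G_r(t+ib)\ll(1+t^{-1/2})e^{br},\\
\int_0^b|G_r(ia)|\dd a\ll\tau(r).
\end{gather*}
Then $G=0$ a.e.
\end{lemma}

\paragraph{Proof.}
Let $\phi(\sigma)=\int_0^\infty G(t)e^{(i\sigma-1)t}\dd t$. In $\phi(2r)$, replace $G$ by $G_r$ and move the contour to $[0,ib]\cup(ib+\R_+)$. This gives $\phi(2r)\ll\tau(r)+e^{-br}$, and Theorem \ref{hardy} applies. \qed

\paragraph{Proof of Theorem \ref{decay}.}
Let $U=-U\subseteq\R^{n-1}$ be an open set which contains the ball $|\xi'|<k$ and in which $\Phi=0$ a.e. We claim that $\Phi=0$ a.e.\ in $U+\R\vartheta_j$. Applying this for $j=1,\dots,n-1$ in turn gives $\Phi=0$ a.e., and Lemma \ref{evanescent} finishes the proof. After an orthogonal change of variables, $\vartheta_j$ is the first coordinate vector $e_1$. By the symmetry of $\Phi$, it suffices to treat $U+\R_+e_1$.

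The function $T(r)=\|f\|_{L^2(\{x_1>r\})}+e^{-r}$ is small. By Plancherel's theorem,
\[\sum_{l\geq1}l^{-2}T(l)^{-2}\|h\|^2_{L^2(\{x>l\})}\]
is integrable in $\xi''$. So for almost every slice $\|h\|_{L^2(\{x>r\})}\ll rT(r-1)$ for $r\geq2$, and this tail is small. For $1/2<\sigma<s$, H\"older's inequality gives
\[N(h1_{x>r})\ll\|\langle x\rangle^sh\|^{\sigma/s}\,\|h\|_{L^2(\{x>r\})}^{1-\sigma/s}.\]
Thus $\tau(r)=N(h1_{x>r})+e^{-r}$ is small. Let $h_r=h1_{-r'\leq x\leq r}$, with $r'$ so large that $N(h-h_r)\leq\tau(r)$.

If $|\xi''|<k$, apply Lemma \ref{beurling} with $G=G_h$, $G_r=G_{h_r}$ and $b=\kappa/2$. Its hypotheses follow from \eqref{rho}--\eqref{slice}. We get $\Phi(\xi_1,\xi'')=0$ for a.e.\ $\xi_1>\kappa$.

If $m^2=|\xi''|^2-\lambda>0$, with $m>0$, then $\Phi(\xi_1,\xi'')=\Psi_h(\xi_1)$ a.e., where
\[\Psi_h(\zeta)=\iint e^{-ix\zeta-y\sqrt{\zeta^2+m^2}}\,h(x,y)\dd y\dd x.\]
For $|\Im\zeta|\leq m/2$ the root has real part at least $m/2$, so $\Psi_h(\zeta)\ll N(e^{x\Im\zeta}h)$. Suppose $(\xi_0,\xi'')\in U$. Choose $0<\kappa\leq m$ such that $\Psi_h$ vanishes on $[\xi_0-\kappa,\xi_0]$, and put $\zeta(z)=\xi_0-\kappa+\rho(z)$. Lemma \ref{beurling} applies to $G=\Psi_h\circ\zeta$ and $G_r=\Psi_{h_r}\circ\zeta$, with $b=\kappa/2$. Hence $\Psi_h=0$ a.e.\ to the right of $\xi_0$, and the claim follows. \qed

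\section{Proofs of Theorems \ref{main} and \ref{one-sided}}

\subsection{Two lemmas on series of analytic functions}

In both lemmas $\delta,\eps\in\R_+$ are fixed, and $S_j=P_0+\dots+P_j$.

\begin{lemma}\label{half-discs}
Let $1\geq d_0\geq d_1\geq\dots$ tend to zero, with $\sum d_j=\infty$. Let $P_j$ be continuous in the half-disc $\{\Re w\geq0,\ |w|\leq d_j\}$ and analytic in its interior. Suppose that there, with $t=\Re w$,
\begin{equation}\label{hyp1}
P_j(w)\ll t^{-1/2}\,2^{-\delta j}\exp\bigl(-2^{2\eps j}d_j^{-2}t\bigr),
\end{equation}
and that
\begin{equation}\label{hyp2}
\int_0^{d_j}|S_j(ia)|\dd a+\int_{-d_j}^0|P_j(ia)|\dd a\ll2^{-\delta j}.
\end{equation}
Then $S_J(w_0)\ll\exp(-2^{\eps J})$ whenever $\Re w_0\geq d_J/8$ and $|w_0|\leq5d_J/8$.
\end{lemma}

\paragraph{Proof.}
By \eqref{hyp1} we may assume that $J$ is large. Put $b_J=d_J$, and $b_j=d_j/16$ for $j>J$. Since $\sum d_j=\infty$, we can choose $K$ so that
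\[M=\sum_{j=J+1}^K\frac{b_j}2\in\bigl[2^{\eps J},2^{\eps J+1}\bigr].\]
With $\nu=\delta\log2/(2\pi)$, define for $\Re w>0$
\[E(w)=\exp\Biggl(\nu\sum_{j=J+1}^K\int_0^{b_j/2}\frac{\mathrm da}{w-ia}-\frac{2\nu Mw}{d_J^2}\Biggr).\]
The real part of each integral is $\int_0^{b_j/2}t\,|w-ia|^{-2}\dd a\in[0,\pi]$. The function $E$ extends continuously to the imaginary axis, except at finitely many points. It has the following properties.
\begin{itemize}
\item[(a)] $|E|\leq2^{\delta K/2}$ everywhere, and $|E|=1$ on the negative imaginary axis.
\item[(b)] If $J\leq j\leq K$ and $|w|\geq b_j$, then
\[|E(w)|\leq2^{\delta j/2}\exp\bigl(4\nu Mb_j^{-2}t\bigr)\leq2^{\delta j/2}\exp\bigl(2^{2\eps j}d_j^{-2}t\bigr).\]
Here the integrals with index at most $j$ are bounded by $\pi$, and in the others $|w-ia|\geq b_j/2$. The second inequality holds because $J$ is large.
\item[(c)] $|E|\leq1$ on the semicircle $|w|=d_J$. Indeed, $a\leq d_J/32$ in all the integrals, and $(32/31)^2<2$.
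\item[(d)] $\log|E(w_0)|\geq\nu M/(32d_J)$. Indeed, $|w_0-ia|\leq21d_J/32$ and $(32/21)^2>9/4$.
\end{itemize}

Let $\Gamma_j$ be the positively oriented boundary of the half-disc of radius $b_j$. The point $w_0$ is inside $\Gamma_J$ and outside $\Gamma_j$ for $j>J$. Its distance from all these curves is at least $d_J/16$. As $E$ is bounded, Cauchy's formula gives
\[2\pi i\,S_J(w_0)E(w_0)=\int_{\Gamma_J}\frac{S_JE}{w-w_0}\dd w+\sum_{j=J+1}^K\int_{\Gamma_j}\frac{P_jE}{w-w_0}\dd w.\]

On the outer semicircle $S_JE\ll t^{-1/2}$, by (c) and \eqref{hyp1}. On the $j$th semicircle $P_jE\ll t^{-1/2}2^{-\delta j/2}$, by (b) and \eqref{hyp1}. The integral of $t^{-1/2}$ over each semicircle is $\ll1$. On the negative imaginary axis, the integrals of the absolute values of the numerators have a bounded sum, by (a) and \eqref{hyp2}.

On the positive imaginary axis we add the numerators before estimating. Their sum is $S_jE$ where $b_{j+1}<|w|<b_j$ and $J\leq j<K$, and it is $S_KE$ where $|w|<b_K$. On the piece carrying $S_j$ we have $E\ll2^{\delta j/2}$, by (a) and (b). So by \eqref{hyp2} the integral of $|S_jE|$ over this piece is $\ll2^{-\delta j/2}$.

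Altogether $S_J(w_0)E(w_0)\ll d_J^{-1}$. Since $d_J\to0$, property (d) gives
\[S_J(w_0)\ll d_J^{-1}\exp\bigl(-\nu M/(32d_J)\bigr)\ll e^{-M}\leq\exp(-2^{\eps J}).\tag*{\qed}\]

\begin{lemma}\label{vanishing}
Let $1/2\geq c_0\geq c_1\geq\dots$ tend to zero, with $\sum c_j=\infty$. Let $P_j$ be bounded and continuous in $\{t\geq0,\ 0\leq a\leq c_j\}$ and analytic in the interior, with $P_j\ll t^{-1/2}2^{-\delta j}$ there. Suppose that
\begin{align*}
S_j(t+it)&\ll\exp(-2^{\eps j})\quad\text{for }c_{j+1}\leq t\leq c_j,\\
P_j(t+ic_j)&\ll\exp(-2^{\eps j})\quad\text{for }t\geq c_j.
\end{align*}
Then $\sum_jP_j=0$ a.e.\ on $\R_+$.
\end{lemma}

\paragraph{Proof.}
For $\sigma\geq1$, let $\phi(\sigma)=\sum_j\int_0^\infty P_j(t)e^{(i\sigma-1)t}\dd t$. In the $j$th integral, move the contour so that it runs along the diagonal from $0$ to $c_j+ic_j$, and then horizontally. The resulting series converges absolutely. On the part $c_{j+1}<t<c_j$ of the diagonal, the functions present add up to $S_j$. Therefore
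\[\phi(\sigma)\ll\sum_j\exp\bigl(-2^{\eps j}-\sigma c_{j+1}\bigr).\]
Fix an integer $q\geq1/\eps$, and let $2^{l-1}\leq\sigma\leq2^l$. The terms with $j<ql$ contribute $\ll e^{-\sigma c_{ql}}$, and the others $\ll e^{-\sigma/2}\leq e^{-\sigma c_{ql}}$. Hence
\[\int_1^\infty\log|\phi(\sigma)|\,\frac{\mathrm d\sigma}{\sigma^2}\leq C-\log2\sum_{l\geq1}c_{ql}=-\infty,\]
because $c_j$ is nonincreasing. Now apply Theorem \ref{hardy}. \qed

\subsection{Proving Theorem \ref{main}}

If $\psi(r)/r$ does not tend to zero, we replace $\psi$ by the smaller profile $cr/\log(e+r)$. So assume $\psi(r)/r\to0$. Almost every slice with $|\xi''|<k$ satisfies \eqref{slice} and $e^{\psi(|x|)-y}h\in L^2$. Fix such a slice, and put
\begin{gather*}
h_0=h1_{|x|\leq1},\qquad h_j=h1_{2^{j-1}<|x|\leq2^j},\qquad P_j=G_{h_j},\\
\delta=s-\tfrac12,\qquad\psi_j=\psi(2^j),\qquad d_j=\gamma2^{-j}\psi_j.
\end{gather*}
Here $\gamma\in\R_+$ is so small that $(C_1+1)\gamma\leq1/16$ and $d_0\leq\min(\kappa,1)/2$. The $d_j$ decrease to zero, $d_{j+1}\geq d_j/2$, and $\sum d_j=\infty$ by \eqref{log}.

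We have $N(h_j)\ll2^{-\delta j}$. By \eqref{slice}, $S_j=-\sum_{l>j}P_l$ a.e.\ on the imaginary axis. So \eqref{axis} gives
\begin{equation}\label{tails}
\int_{-\kappa/2}^{\kappa/2}\bigl(|S_j(ia)|+|P_j(ia)|\bigr)\dd a\ll2^{-\delta j}.
\end{equation}
Since $\psi(2^{j-1})\geq\psi_j/2\gg2^{\alpha j}$, we also have
\[N(e^{-y}h_j)\ll2^{j/2}e^{-\psi_j/2}\ll2^{-\delta j}e^{-\psi_j/4}.\]
By H\"older's inequality,
\[N(e^{-yt/2}h_j)\leq N(h_j)^{1-t_*/2}\,N(e^{-y}h_j)^{t_*/2}\ll2^{-\delta j}e^{-t_*\psi_j/8}.\]
For $|a|\leq d_j$ and $|x|\leq2^j$, \eqref{rho} gives $|x\Im\rho|\leq t_*\psi_j/16$. Thus \eqref{point} yields
\begin{equation}\label{block}
P_j(t+ia)\ll t^{-1/2}\,2^{-\delta j}e^{-t_*\psi_j/16}\qquad(t>0,\ |a|\leq d_j).
\end{equation}

Now $\psi_jd_j^2\gg2^{(3\alpha-2)j}$. Choose $0<2\eps<3\alpha-2$. Then $\psi_j/16\geq2^{2\eps j}d_j^{-2}$ for all large $j$, and the other $j$ only affect the constants. By \eqref{tails} and \eqref{block}, Lemma \ref{half-discs} applies. It gives
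\[S_j(t+it)\ll\exp(-2^{\eps j})\qquad(d_j/8\leq t\leq d_j/4).\]
Put $c_j=d_j/4$, so that $c_{j+1}\geq d_j/8$. For $t\geq c_j$, \eqref{block} gives
\[P_j(t+ic_j)\ll d_j^{-1/2}\exp\bigl(-2^{2\eps j}/(4d_j)\bigr)\ll\exp(-2^{\eps j}).\]
By Lemma \ref{vanishing}, $G_h=\sum P_j$ vanishes a.e.\ on $\R_+$.

By \eqref{slice} and the symmetry of $\Phi$, it follows that $\Phi=0$ a.e.\ in the cylinder $|\xi''|<k$. The hypotheses are invariant under rotations of $x'$, and countably many rotated cylinders cover $\R^{n-1}$. Lemma \ref{evanescent} completes the proof. \qed

\subsection{Proving Theorem \ref{one-sided}}

We may again assume $\psi(r)/r\to0$, using now the profile $cr/\sqrt{\log(e+r)}$ if necessary. Take $h=f$ and $\kappa=k$, and define $h_j$, $P_j$, $\delta$ and $d_j$ as before. Then \eqref{tails} still holds, and $\sum d_j^2=\infty$ by \eqref{log2}.

Let $j\geq1$ and $0\leq a\leq d_j$. On the support of $h_j$, either $x\leq-2^{j-1}$, or $0<x\leq2^j$ and $y\geq\psi_j/2$. In both cases \eqref{rho} and the choice of $\gamma$ give $x\Im\rho-yt/2\leq-c2^jat_*$, with a constant $c\in\R_+$. So by \eqref{point},
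\begin{equation}\label{block2}
P_j(t+ia)\ll t^{-1/2}\,2^{-\delta j}\exp(-c2^jat_*)\qquad(t>0,\ 0\leq a\leq d_j).
\end{equation}
This also holds for $j=0$, directly by \eqref{point}.

The substitution $w=-iz^2$ maps the quarter-disc $\{t,a\geq0,\ |z|\leq d_j\}$ onto the half-disc of radius $d_j^2$, with $\Re w=2ta\leq t$. The side $t=0$ goes to the positive imaginary axis, and the side $a=0$ to the negative one. Moreover, $2^jd_j^4\gg2^{(4\alpha-3)j}$. Choose $0<2\eps<4\alpha-3$. Then \eqref{tails} and \eqref{block2} give \eqref{hyp1} and \eqref{hyp2} in the variable $w$, with the radii $d_j^2$.

The point $z=t+it$ corresponds to $w=2t^2$, so Lemma \ref{half-discs} gives
\[S_j(t+it)\ll\exp(-2^{\eps j})\qquad(d_j/4\leq t\leq d_j/2).\]
Put $c_j=d_j/2$. For $t\geq c_j$, \eqref{block2} gives
\[P_j(t+ic_j)\ll c_j^{-1/2}\exp(-c2^jc_j^2)\ll\exp(-2^{\eps j}).\]
Lemmas \ref{vanishing} and \ref{evanescent} now show, as before, that $u=0$ in $\Hs$. As $u$ is real-analytic in the connected set $\Omega_\psi^+$, it vanishes there. \qed

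\section{Proof of Theorem \ref{sharp}}

Let $\lambda=1$ and $r=|x'|$. For parts I, II and IV we construct a solution $v\not\equiv0$ of $\Delta v+v=0$ in $\R^n$ which is rapidly decreasing within distance $2$ of the domain $\Omega$ in question. This suffices. Take a smooth $\chi$ with bounded derivatives, equal to $1$ in $\Omega$ and supported within distance $1$ of $\Omega$. By interior estimates, $u=\chi v$ is a Schwartz function and $f(x)\ll\sup_{B(x,1)}|v|$. Also $f=0$ in $\Omega$, and $u\not\equiv0$ in $\Hs$ since $v$ is real-analytic. Note that points within distance $2$ of $\Omega_\psi$ satisfy $x_n<\psi(r+2)+2$.

\subsection{Part I}

Let $B\subseteq\R^{n-1}$ be a ball whose closed double $2B$ lies in $\{|\xi'|>1\}$. Put $\mu=\sqrt{|\xi'|^2-1}$. For $g\in C_c^\infty(B)$, consider the evanescent wave (cf.\ \cite{BFHT})
\[v(x)=\int e^{-ix'\cdot\xi'+x_n\mu(\xi')}g(\xi')\dd\xi'.\]
It is rapidly decreasing for $x_n\leq0$.

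For each $l\geq1$ there is $\chi_l\in C_c^\infty(2B)$ with $0\leq\chi_l\leq1$, equal to $1$ on $B$, and with $\partial^\beta\chi_l\ll(Cl)^{|\beta|}$ for $|\beta|\leq l$; see \cite[Theorem 1.4.2]{H1}. Up to a constant factor, $v(\cdot,x_n)=\widehat g*K$, where $K$ is the Fourier transform of $\chi_le^{x_n\mu}$. The function $\mu$ is analytic near $2B$. So Cauchy's estimates and $l$ integrations by parts give
\[K(w)\ll e^{C|x_n|}\min\bigl(1,(Cl/|w|)^l\bigr),\]
with $C$ depending only on $B$. For large $r$ take $l=\lfloor r/(2eC)\rfloor$. Then
\[v(x)\ll e^{C|x_n|}\Bigl(e^{-r/(2eC)}+\int_{|w|>r/2}|\widehat g(w)|\dd w\Bigr).\]

Choose $g$ by Theorem \ref{ingham} with $\omega(r)=(C+1)\psi(6r)+\sqrt r$. Since $\psi$ is nondecreasing and violates \eqref{log}, we have $\psi(r)=o(r)$. Hence $e^{\psi(3r)}v$ is rapidly decreasing in $\{|x_n|\leq\psi(r+2)+2\}$. This set contains $B(x,1)$ whenever $f(x)\neq0$, and for large such $x$ we have $3r\geq|x|$ throughout that ball. Part I follows. \qed

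\subsection{A contour integral}

In the half-strip $\{\theta=t+ia\mid t\geq0,\ |a|\leq1/4\}$, put
\[W(\theta)=\exp\bigl(-2/\theta-\theta^{-1/2}-\cosh4\theta\bigr),\qquad W(0)=0.\]
Then $|W(\theta)|\leq\exp(-\frac12|\theta|^{-1/2}-\frac12\cosh4t)$. Let $\mathcal J(w)=\int_{S^{n-2}}e^{iw\omega_1}\dd\omega$. If $g\ll W$ on $\R_+$, then
\[v_g(x)=\int_0^\infty g(t)\,e^{x_n\sinh t}\,\mathcal J(r\cosh t)\dd t\]
solves $\Delta v+v=0$ in $\R^n$. For $x_n\leq0$ we have $v_g\ll e^{-\sqrt{|x_n|}}$, thanks to the factor $e^{-2/t}$. If $g>0$, then $v_g(0)>0$.

By the standard asymptotics of Hankel functions \cite[Chapter VII]{Watson}, we have $\mathcal J=\mathcal H_++\mathcal H_-$, where $\mathcal H_\pm$ are analytic for $\Re w>0$ and
\[\mathcal H_\pm(w),\ \mathcal H_\pm'(w)\ll|w|^{-(n-2)/2}e^{\mp\Im w}\qquad(\Re w\geq1/2).\]
Suppose that $r\geq1$, $0<b\leq1/4$ and $x_n\leq rb/2$. Suppose also that $g$ is continuous for $t\geq0$, $|a|\leq b$, analytic in the interior, and $\ll|W|$. In the term with $\mathcal H_\pm$, move the contour to $[0,\pm ib]\cup(\pm ib+\R_+)$. On the vertical segments the kernel is bounded. On the half-lines it is
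\begin{equation}\label{kernel}
\ll r^{-(n-2)/2}e^{(x_n\cos b-r\sin b)\sinh t}\leq r^{-(n-2)/2}e^{-t(rb+|x_n|)/4}.
\end{equation}
Consequently,
\begin{equation}\label{contour}
v_g(x)\ll\int_{-b}^b|g(ia)|\dd a+\sum_\pm\int_0^\infty|g(t\pm ib)|\,e^{-trb/4}\dd t.
\end{equation}

\subsection{Part II}

Let $\eta_1=1/4$ and $L_m=\exp(1/(m\eta_m))$, where $\eta_{m+1}>0$ is chosen recursively so that
\[\eta_{m+1}\leq\eta_m/2\quad\text{and}\quad\eta_{m+1}^2\sum_{l\leq m}\bigl(\eta_lL_l+\eta_l^{-3}\bigr)\leq1.\]
Define
\[\psi_0(r)=r^{2/3}+\sum_m\eta_m\min(r,L_m),\qquad\psi=\psi_0/200.\]
This is a concave profile of order $2/3$. It satisfies \eqref{log}, since $\sum\eta_m\log L_m=\sum1/m=\infty$.

Consider the entire functions
\[q_m(\theta)=(\pi\eta_m^3)^{-1/2}\int_{\eta_m}^\infty e^{-(\theta-\tau)^2/\eta_m^3}\dd\tau.\]
On the real axis $0<q_m<1$. The quantity $e^{-(t-\eta_m)^2/\eta_m^3}$ bounds $q_m(t)$ for $t\leq\eta_m$, and bounds $1-q_m(t)$ for $t\geq\eta_m$. Also $|q_m(t+ia)|\leq e^{a^2/\eta_m^3}q_m(t)$. Put $g_m=Wq_1\cdots q_m$, and let $g=\lim g_m$ on $\R_+$, where $g>0$. It suffices to show that $v_g$ decreases rapidly in $r$, uniformly for $x_n\leq\psi_0(r)/160$.

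For large $r$, choose $m$ with $\eta_m^{-3}\leq r\leq\eta_{m+1}^{-3}$. Then
\[r^{2/3}\leq\psi_0(r)\leq4r^{2/3}+\eta_m\min(r,L_m).\]
With $b=\psi_0(r)/(80r)$, we therefore have
\[b\leq\eta_m/16,\qquad rb^2\gg r^{1/3},\qquad x_n\leq rb/2\leq\eta_{m+1}^{-2}/8.\]

First we estimate $v_g-v_{g_m}$. On $\R_+$ we have $0\leq g_m-g\leq W\sum_{l>m}(1-q_l)$. For $l>m$ and $\eta=\eta_l$, we claim that
\[\bigl(1-q_l(t)\bigr)\exp\bigl(-2/t-\tfrac12\cosh4t+x_n\sinh t\bigr)\ll e^{-1/(2\eta)}.\]
For $t\leq1$ we have $x_n\sinh t\leq t/(4\eta^2)$. If $t\leq2\eta$, the claim follows from $2/t\geq1/\eta$. If $2\eta\leq t\leq1$, it follows from $1-q_l(t)\leq e^{-t^2/(4\eta^3)}$. If $t\geq1$, use $1-q_l(t)\leq e^{-1/(4\eta^3)}$ and $\eta^{-2}\sinh t-\frac12\cosh4t\leq C\eta^{-8/3}$. Summing over $l$ gives
\[v_g(x)-v_{g_m}(x)\ll e^{-1/(2\eta_{m+1})}\leq e^{-r^{1/3}/2}.\]

Next we apply \eqref{contour} to $g_m$. For $|a|\leq b$ we have $|q_1\cdots q_{m-1}|\leq e$. If $t\geq\eta_m/2$, then $t\geq8b$, and so $|q_m|e^{-trb/4}\leq e^{rb^2-2rb^2}$. If $t\leq\eta_m/2$, then $|q_m|\leq e^{-1/(8\eta_m)}$. Splitting the latter range at $t=b$, we obtain
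\[v_{g_m}(x)\ll e^{-rb^2/4}+\exp\Bigl(-\frac1{8\eta_m}-\frac1{3\sqrt b}\Bigr).\]
If $r\leq L_m^2$, the last term is at most $r^{-m/16}$. If $r>L_m^2$, then $b\ll r^{-1/3}$, and it is at most $e^{-cr^{1/6}}$. Since $m\to\infty$ with $r$, the decrease is rapid. \qed

\subsection{Part III}

Take $v=v_W$ and, for large $r$, $b=8/\log r$. We estimate the shifted integrals in $L^2(\mathrm dx_n)$. On the vertical segments we use Plancherel's theorem, and on the half-lines \eqref{kernel} and Minkowski's inequality. For $v$ and for its first derivatives alike, the norm over $x_n\leq rb/2$ is
\[\ll r^{-(n-2)/2}\bigl(e^{-1/(3\sqrt b)}+e^{-rb^2/4}\bigr)\ll r^{-(n-2)/2}e^{-c\sqrt{\log r}}.\]

Fix a smooth function $\chi_0$ equal to $1$ on $]-\infty,2]$ and to $0$ on $[3,\infty[$. Put $\chi=\chi_0(x_n/\psi(\langle x'\rangle))$ and $u=\chi v$. Then $f$ vanishes in $\Omega_\psi$. For large $r$, the support of $\chi$ lies in $\{x_n\leq rb/2\}$, and $\nabla\chi,\Delta\chi\ll(\log r)/r$. Therefore
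\begin{gather*}
\int\langle x\rangle|f|^2\ll1+\int_2^\infty\frac{\log^2r}r\,e^{-2c\sqrt{\log r}}\dd r<\infty,\\
\int_{B(0,R)}|u|^2\ll1+\int_2^Re^{-2c\sqrt{\log r}}\dd r=o(R).\tag*{\qed}
\end{gather*}

\subsection{Part IV}

Put $b_j=2^{2-j}\psi(2^j)$, so that $\sum b_j^2<\infty$. Choose positive numbers $N_j\to\infty$ with $\sum N_jb_j^2<\infty$. For $t\geq0$ and $0\leq a\leq1/4$, define
\[g(\theta)=W(\theta)\exp\Bigl(-\sum_j\frac{N_jb_j^2}{b_j^2-i\theta^2}\Bigr),\qquad v(x)=\int_0^\infty g(t)\,e^{ix_1\cosh t+x_2\sinh t}\dd t.\]
Here $\Re(-i\theta^2)\geq0$. So the $j$th term of the series has nonnegative real part, and this is at least $N_j/25$ when $|\theta|\leq2b_j$. The function $v(\cdot,0)$ is the Fourier transform of a non-zero integrable function, so $v\not\equiv0$.

On $\R_+$, every derivative of $g$ is $\ll\exp(-1/t-\frac12\cosh4t)$. Integration by parts shows that $v$ is rapidly decreasing in every half-plane $x_2\leq C$.

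Finally, let $2^j\leq x_1\leq2^{j+1}$ with $j$ large, and let $x_2\leq2\psi(x_1)$. Then $x_2\leq x_1b_j/2$. Moving the contour upwards as in \eqref{contour}, with $b=b_j$, gives
\[v(x)\ll\exp\Bigl(-\frac1{25}\sum_{l\leq j}N_l\Bigr)+e^{-x_1b_j^2/4}.\]
This decreases rapidly in $x_1$, because $N_l\to\infty$ and $x_1b_j^2\gg x_1^{1/2}$. \qed

\section{Proofs of Corollaries \ref{L2} and \ref{scattering}}

\paragraph{Proof of Corollary \ref{L2}.}
If the integral converges, Theorem \ref{sharp}.I provides a solution. Suppose that it diverges, and let $v\in L^2(\Omega_\psi)$ be a solution.

The function $\psi(\max(|x'|,1))$ is Lipschitz. Mollifying it gives a smooth $\beta(x')\geq\psi(1)>0$ with bounded first and second derivatives, and with $\beta-\psi(|x'|)$ bounded. After an upward translation, $v$ is a square-integrable solution within distance $1$ of $\{x_n\leq\beta\}$. By interior estimates, $\nabla v\in L^2(\{x_n\leq\beta\})$.

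With $\chi_0$ as in the proof of Part III, put $\chi=\chi_0(4x_n/\beta)$ and $u=\chi v\in L^2\subseteq\mathring B^*$. Then $\nabla\chi,\Delta\chi\ll\langle x\rangle^{-\alpha}$. So
\[f=-2\nabla\chi\cdot\nabla v-v\Delta\chi\in L^2_\alpha,\]
and $f$ vanishes for $x_n<\beta/2$. Theorem \ref{main} applies with $s=\alpha$ and the profile $\psi/2$. Hence $v$ vanishes in a half-space, and by analyticity everywhere. \qed

\paragraph{Proof of Corollary \ref{scattering}.}
Since $B^*\subseteq L^2_{-(1+\eps)/2}$, we have $f=-Vv\in L^2_{(1+\eps)/2}$. By Theorem \ref{main}, $v-w$ vanishes in $\Hs$, and by analyticity it vanishes in $\Omega_\psi$. \qed

\begin{thebibliography}{99}
\bibitem{ABFH} S. Al Humaikani, A.-S. Bonnet-Ben Dhia, S. Fliss and C. Hazard, \emph{A Rellich-type theorem for the Helmholtz equation in a junction of stratified media}, arXiv:2504.17345.
\bibitem{Beurling} A. Beurling, \emph{On quasianalyticity and general distributions}, lecture notes, Stanford, 1961.
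\bibitem{BFHT} A.-S. Bonnet-Ben Dhia, S. Fliss, C. Hazard and A. Tonnoir, \emph{A Rellich type theorem for the Helmholtz equation in a conical domain}, C. R. Math. 354 (2016), 27--32.
\bibitem{H73} L. H\"ormander, \emph{Lower bounds at infinity for solutions of differential equations with constant coefficients}, Israel J. Math. 16 (1973), 103--116.
\bibitem{H1} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem{H2} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators II}, Springer, 1983.
\bibitem{Ingham} A. E. Ingham, \emph{A note on Fourier transforms}, J. London Math. Soc. 9 (1934), 29--32.
\bibitem{deJeu} M. de Jeu, \emph{Subspaces with equal closure}, Constr. Approx. 20 (2004), 93--157.
\bibitem{Koosis} P. Koosis, \emph{The Logarithmic Integral I}, Cambridge University Press, 1988.
\bibitem{Levinson} N. Levinson, \emph{Gap and Density Theorems}, American Mathematical Society, 1940.
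\bibitem{Littman} W. Littman, \emph{Maximal rates of decay of solutions of partial differential equations}, Arch. Rational Mech. Anal. 37 (1970), 11--20.
\bibitem{MS} M. Murata and Y. Shibata, \emph{Lower bounds at infinity of solutions of partial differential equations in the exterior of a proper cone}, Israel J. Math. 31 (1978), 193--203.
\bibitem{Rellich} F. Rellich, \emph{\"Uber das asymptotische Verhalten der L\"osungen von $\Delta u+\lambda u=0$ in unendlichen Gebieten}, Jahresber. Deutsch. Math.-Verein. 53 (1943), 57--65.
\bibitem{Vekua} I. N. Vekua, \emph{On metaharmonic functions}, Trudy Tbiliss. Mat. Inst. 12 (1943), 105--174.
\bibitem{Ves} E. V. Vesalainen, \emph{Rellich type theorems for unbounded domains}, arXiv:1401.4531.
\bibitem{Watanabe} M. Watanabe, \emph{Scattering theory for bulk and surface waves in an impedance half-space, I: radiation conditions and a Rellich-type theorem}, arXiv:2610.27885.
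\bibitem{Watson} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.
\end{thebibliography}

\end{document}
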